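\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Waff}{\widehat{W}}
\newcommand{\kb}{\kappa_{\mathrm{b}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Lev}{Lev}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
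\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Higher twists and the Freed--Hopkins--Teleman theorem]{Higher twists of equivariant $K$-theory\\ and the Freed--Hopkins--Teleman theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a compact, simple, simply connected Lie group of rank $r$, acting on itself by conjugation. We classify the higher twists over $G$ of equivariant $K$-theory and of its localisations, and we extend the computation of Freed, Hopkins and Teleman to them, with integer coefficients. The level of a classical twist is replaced by a Weyl group equivariant homomorphism $\kappa$ from the coroot lattice to the units of the localised representation ring of a maximal torus. We attach to $\kappa$ an explicit ideal in the localised representation ring of $G$. The twisted $K$-theory is the quotient by this ideal, concentrated in degree $\dim G$, if and only if the ideal has height at least $r$. This settles the integrality conjecture of Evans and Pennig for $SU(n)$, which holds under a congruence condition and fails otherwise. To realise the twists by bundles of $C^*$-algebras we identify, for every compact Lie group, the units of localised equivariant $K$-theory with the automorphism group of a stable Kirchberg algebra.
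\end{abstract}

\maketitle

\section{Introduction}

A local system of free rank one modules over a commutative ring $R$ is determined by its monodromy, which takes values in $GL_1(R)$. For a commutative ring spectrum $E$ the corresponding objects are the twists of $E$-theory, and they are classified by $BGL_1(E)$. The best known twists of complex $K$-theory are the bundles of compact operators, which we call classical. Dadarlat and Pennig \cite{DP1,DP2} proved that the remaining, higher, twists of $KU$ and of its localisations are bundles of $C^*$-algebras as well. Their fibre is $D\otimes\bK$ for a strongly self-absorbing algebra $D$.

The interest in an equivariant version of this theory comes largely from one example. Let $G$ be a compact, simple, simply connected Lie group acting on itself by conjugation. Its classical twists are labelled by an integer $\ell\in H^3_G(G,\Z)\cong\Z$. Freed, Hopkins and Teleman \cite{FHT} showed that for $\ell\neq0$ the twisted equivariant $K$-theory of $G$ lives in degree $\dim G$, where it is a quotient of the representation ring $R(G)$. If $\ell$ is at least the dual Coxeter number, this quotient is a Verlinde ring of the loop group of $G$. One would like to know what the higher twists over $G$ are and what becomes of this theorem for them.

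Two families have been studied. Teleman \cite{Tel1} treated formal deformations of classical twists over $\C[[t]]$, which enter the index formula of \cite{TW}. Evans and Pennig \cite{EP1} constructed bundles of UHF-algebras over $SU(n)$ from exponential functors. They computed the $K$-theory of these bundles integrally for $n=2$ in \cite{EP1} and rationally for all $n$ in \cite{EP3}, and they conjectured that the rational answer holds over $\Z$. In \cite[Sec.~1.2]{EP3} they also ask for an equivariant extension of the operator-algebraic models, and whether the twist in \cite{FHT} belongs to a general theory of higher twists. On the first question, bundles over spaces with trivial action were classified in \cite{EP2} for the circle group and by Kamikawa \cite{Kam} for compact groups. Bianchi and Pennig \cite{BP} allowed actions on the base and made the connection with the units of equivariant $K$-theory, for finite cyclic groups acting on UHF-algebras.

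In this paper we treat all of the groups $G$ above, and we make no assumption on how a twist was constructed. Let $r$ be the rank of $G$, let $T$ be a maximal torus with Weyl group $W$ and coroot lattice $\Lambda$, and let $\theta$ be the highest root. Fix a multiplicative set $S\subset R(G)\setminus\{0\}$ and write $R_H=S^{-1}R(H)$ for closed subgroups $H\le G$. By a \emph{twist} we mean an equivariant bundle of $C^*$-algebras $\cA\to G$ whose fibre at the identity has $K_0^G\cong R_G$ and $K_1^G=0$. We denote the equivariant $K$-theory of its section algebra by $K_G^*(G;\cA)$. The monodromy of $T$-equivariant $K$-theory along $T\subset G$ turns out to be a $W$-equivariant homomorphism
\[
 \kappa\colon\Lambda\to GL_1(R_T)\qquad\text{such that}\qquad b_\kappa:=\frac{1-\kappa(\theta^\vee)}{1-e^{\theta}}\in R_T\ .
\]
We call any such homomorphism a \emph{level}. The levels form a group $\Lev_S(G)$. Let $I_\kappa$ be the smallest ideal of $R_G$ with $b_\kappa\in I_\kappa R_T$. It is generated by the coordinates of $b_\kappa$ in any basis of $R_T$ over $R_G$. Our main result is the following.

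\begin{theorem}[Thm.~\ref{thm:FHT}]\label{thm:intro_FHT}
Let $\cA$ be a twist of level $\kappa$. The ideal $I_\kappa$ is locally generated by $r$ elements, and
\[
 K_G^{\dim G}(G;\cA)\cong R_G/I_\kappa\ ,\qquad K_G^{\dim G+1}(G;\cA)=0
\]
holds if and only if $I_\kappa$ has height at least $r$. In that case the isomorphism is induced by the push-forward along $\{1\}\to G$.
\end{theorem}

The regular complex points of the ring $R_G/I_\kappa$ are the $W$-orbits of regular solutions of the equations $\kappa(\lambda)(t)=1$, $\lambda\in\Lambda$. For a classical twist with $\ell>0$ we have $b_\kappa=1+e^\theta+\dots+e^{(\ell-1)\theta}$ up to a unit. Proposition~\ref{prop:polynomial} verifies the height condition for a large class of levels.

The second theorem says which twists exist. For each $S$, Izumi and Ohara \cite{IO} constructed a strongly self-absorbing Kirchberg $G$-algebra $D_S$ with $K_*^H(D_S)=R_H$. Let $\Tw_S(G)$ be the set of stable isomorphism classes of twists whose fibre at the identity is $D_S\otimes\bK$. No condition is imposed on the actions of the other stabiliser groups.

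\begin{theorem}[Thm.~\ref{thm:classification}]\label{thm:intro_class}
The tensor product makes $\Tw_S(G)$ a group, and the level gives an exact sequence
\[
 0\to N\to\Tw_S(G)\to\Lev_S(G)\to0\ .
\]
The group $N$ has a finite filtration whose quotients are free $R_G$-modules of ranks $\binom r3,\binom r5,\binom r7,\dots$.
\end{theorem}

In particular every level occurs. Explicit generators of $\Lev_S(G)$ are given in Proposition~\ref{prop:generators}. The proof of Theorem~\ref{thm:intro_class} needs a version of the main theorem of \cite{BP} for compact Lie groups. For UHF-algebras no such version exists, as the circle actions in \cite{EP2} show. For purely infinite algebras it follows by combining Kamikawa's computation of homotopy groups with the comparison map of \cite{DP2,BP}.

\begin{theorem}[Thm.~\ref{thm:units}]
Let $G$ be any compact Lie group, with a strongly self-absorbing and isometrically shift-absorbing action on a Kirchberg algebra $D$. Then $aut(D\otimes\bK)\simeq gl_1(KU^D)$ as naive $G$-spectra. For every finite $G$-CW-complex $X$, the group $gl_1(KU^D)^1(X)$ classifies the $(G,D\otimes\bK)$-bundles over $X$.
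\end{theorem}

Hence Theorems~\ref{thm:intro_FHT} and \ref{thm:intro_class} apply to every element of $[G,BGL_1(KU^{D_S})]_G$. They also decide the conjecture from \cite{EP3}.

\begin{corollary}[Cor.~\ref{cor:EP}]
Consider an exponential functor whose character $F\in\Z[x]$ is not constant. The formula of Evans and Pennig for the associated twisted $K$-theory of $SU(n)$ holds integrally if and only if $n=2$ or there is no prime modulo which $F$ is a non-zero constant.
\end{corollary}

The proof of Theorem~\ref{thm:intro_FHT} starts from the spectral sequence of the Weyl alcove, as do the computations in \cite{Mei,Dou2,ACG,EP3}. For a classical twist its first page is built from permutation modules. For a higher twist it is not, and \cite{EP3} deals with this by averaging over $W$, which requires rational coefficients. We show instead that the second page consists of $\Ext$-groups over an affine nil-Hecke algebra of the kind introduced in \cite{KK,LSS}. This algebra is a matrix algebra over a commutative ring, and we prove that this ring is regular at the relevant primes. Commutative algebra then does the rest. Two earlier ideas suggested this approach: Douglas' use of the Pontryagin ring of $\Omega G$ for non-equivariant twists \cite{Dou1}, and Teleman's description \cite{Tel2} of two-dimensional gauge theories by sections of the universal centraliser of \cite{BFM}. We use no result from these three papers. When the height condition fails we only determine the second page, and we do not propose a category of loop group representations underlying the rings $R_G/I_\kappa$.

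The paper is organised in the following way. Section~\ref{sec:prelim} collects what we need from Lie theory and from operator algebras. Section~\ref{sec:units} identifies the units of $KU^D$ for compact Lie groups. In Section~\ref{sec:levels} we define the level of a twist and set up the spectral sequence, whose second page is computed in Section~\ref{sec:algebra}. The main results are proved in Section~\ref{sec:main}. The appendix determines generators of the group of levels.

\section{Preliminaries}\label{sec:prelim}

\subsection{Preliminaries from Lie theory}

Let $H$ be a compact connected Lie group with maximal torus $T$ and Weyl group $W_H$, and choose positive roots. Let $\cQ$ be the field of fractions of $R(T)$. In the skew group ring $\cQ\rtimes W_H$ put
\[
 \partial_\alpha=(1-e^{-\alpha})^{-1}(1-e^{-\alpha}s_\alpha)\ ,\qquad \pi_H=\sum_{w\in W_H}w\cdot\prod_{\alpha>0}(1-e^{-\alpha})^{-1}\ .
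\]
The $\partial_\alpha$ preserve $R(T)$ and fix $1$. By the Weyl denominator formula, $\pi_H$ projects every $\cQ\rtimes W_H$-module onto its $W_H$-invariants. We use two classical facts, both of which are reviewed in \cite{HLS}.

\begin{theorem}\label{thm:Lie}
\begin{enumerate}[(i)]
\item \textup{(\cite{Dem})} The elements $\partial_\alpha$ for simple roots $\alpha$ are idempotent and satisfy the braid relations. Their product along a reduced word for the longest element of $W_H$ is $\pi_H$.
\item \textup{(\cite{St}, \cite[Prop.~1.6]{KL})} Let $H$ be simply connected, so that $R(H)$ is a polynomial ring over $\Z$. Then $R(T)$ is a free $R(H)$-module of finite rank, and the pairing $(f,g)\mapsto\pi_H(fg)$ is perfect. Consequently $R(T)$ and the simple $\partial_\alpha$ generate the ring $\End_{R(H)}(R(T))$.
\end{enumerate}
\end{theorem}

Outside Sections~\ref{sec:prelim_op} and \ref{sec:units}, $G$ is compact, simple and simply connected, and $r,T,W,\Lambda,\theta,S,R_H$ are as in the introduction. Note that $\dim G\equiv r \bmod 2$. We identify $T$ with $\ft/\Lambda$ and $R(T)$ with the group ring of the weight lattice $P=\Hom(\Lambda,\Z)$. Let $\alpha_1,\dots,\alpha_r$ be the simple roots, $\omega_1,\dots,\omega_r$ the fundamental weights, $\rho=\sum\omega_i$ and $\alpha_0=-\theta$. The basic inner product on $\ft$ is the invariant one with $(\theta^\vee|\theta^\vee)=2$. The $W$-orbit of $\theta^\vee$ generates $\Lambda$.

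The affine Weyl group $\Waff=\Lambda\rtimes W$ acts on $\ft$, and we write $\tau_\lambda$ for the translation by $\lambda\in\Lambda$. It is a Coxeter group on $s_i=s_{\alpha_i}$ for $1\le i\le r$ and $s_0=\tau_{\theta^\vee}s_\theta$. The fundamental alcove $\Delta$ is a simplex with vertices $v_0=0,v_1,\dots,v_r$, where $v_i$ is opposite to the wall fixed by $s_i$. For a non-empty set $J\subseteq\{0,\dots,r\}$ let $\Delta_J$ be the face spanned by the $v_j$ with $j\in J$. Its stabiliser is the finite group $W_J=\langle s_i: i\notin J\rangle$. The translates of the faces triangulate $\ft$.

The centraliser $G_J$ of $\exp x$ is the same for all $x$ in the interior of $\Delta_J$. It is connected and contains $T$, and the $\alpha_i$ with $i\notin J$ are simple roots for it. The projection $\Waff\to W$ maps $W_J$ isomorphically onto its Weyl group. Under conjugation, $G$ is a $G$-CW-complex with cells $G/G_J\times\Delta_J$. See \cite{Mei} for these facts.

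\subsection{Preliminaries from operator algebras}\label{sec:prelim_op}

In this subsection $G$ is any compact Lie group. All $C^*$-algebras are separable. Let $\bK=\bK(L^2(G)\otimes\ell^2)$, and let $e\in\bK$ be the projection onto an invariant unit vector.

A $G$-algebra is \emph{isometrically shift-absorbing} \cite{GS} if its central sequence algebra contains, unitally and equivariantly, the Cuntz algebra $\mathcal O_\infty$ generated by the representation $L^2(G)\otimes\ell^2$. This property passes to closed subgroups of $G$ and to tensor products with nuclear $G$-algebras. A unital $G$-algebra $D$ is \emph{strongly self-absorbing} if the embedding $d\mapsto d\otimes1$ is asymptotically unitarily equivalent, through invariant unitaries, to an equivariant isomorphism $D\to D\otimes D$. For isometrically shift-absorbing actions on Kirchberg algebras this agrees with Szab\'o's definition \cite{Sz}, see \cite[Sec.~3.1]{Kam}. We call a Kirchberg $G$-algebra with both properties a \emph{coefficient algebra}.

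\begin{theorem}\label{thm:cited}
Let $A$ and $B$ be stable Kirchberg algebras with isometrically shift-absorbing $G$-actions.
\begin{enumerate}[(i)]
\item \textup{(Gabe--Szab\'o \cite[Sec.~6]{GS})} Every invertible element of $KK^G(A,B)$ is the class of an equivariant isomorphism.
\item \textup{(Kamikawa \cite[Sec.~2]{Kam})} Let $\Aut_G(A)$ be the group of equivariant automorphisms. Taking $KK^G$-classes of families of automorphisms gives $\pi_0\Aut_G(A)\cong GL_1(KK^G(A,A))$. After subtracting the class of the constant family, it gives $\pi_n\Aut_G(A)\cong KK^G(A,C_0(\R^n)\otimes A)$ for $n\ge1$.
\item \textup{(Izumi--Ohara \cite[Sec.~3]{IO})} For every multiplicative set $S\subset R(G)$ there is a coefficient algebra $D_S$ such that, for all closed $H\le G$, the unit induces $K_0^H(D_S)\cong S^{-1}R(H)$, and $K_1^H(D_S)=0$.
\end{enumerate}
\end{theorem}

Let $D$ be a coefficient algebra, $A=D\otimes\bK$ and $q_0=1\otimes e$, viewed as a map $\C\to A$. Then $q_0\otimes\id$ and $\id\otimes q_0$ are $KK^G$-equivalences $A\to A\otimes A$. In particular $A\cong A\otimes A$. Moreover, $-\otimes A$ is a localisation functor on $KK^H$ for every closed $H\le G$, so that
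\begin{equation}\label{eqn:idempotent}
 q_0^*\colon KK^H(A,B\otimes A)\xrightarrow{\ \cong\ }K_0^H(B\otimes A)
\end{equation}
for all $H$-algebras $B$. For $B=\C$ this is a ring isomorphism onto $K_0^H(D)$.

\begin{definition}
A \emph{$G$-bundle} over a $G$-space $X$ is a bundle of $C^*$-algebras $\cA\to X$ with a compatible $G$-action, such that every $x\in X$ has a $G_x$-invariant neighbourhood $U$ with a $G_x$-equivariant trivialisation $\cA|_U\cong U\times\cA_x$. For a $G$-algebra $A$, it is a \emph{$(G,A)$-bundle} if $X$ is covered by $G$-invariant open sets $U$ with $G$-equivariant trivialisations $\cA|_U\cong U\times A$.
\end{definition}

The first condition is that of \cite[Sec.~6]{AS} and the second is that of \cite{BP}. Restricting the trivialisations to slices shows that a $G$-bundle over a compact space is a $(G,A)$-bundle as soon as each $\cA_x$ is $G_x$-equivariantly isomorphic to $A$. Over a fixed point set $X^H$, any $G$-bundle is a locally trivial bundle of $H$-algebras.

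The next lemma is holomorphic induction with coefficients. For spaces it is contained in \cite{HLS}.

\begin{lemma}\label{lem:descent}
Let $H$ be a compact connected Lie group with maximal torus $T$, and let $B$ be an $H$-algebra.
\begin{enumerate}[(i)]
\item A morphism in $KK^H$ is invertible if its restriction to $T$ is invertible.
\item If $K_*^T(B)$ is torsion-free over $R(T)$, then $\pi_H$ preserves $K_*^T(B)$, and restriction is an isomorphism $K_*^H(B)\to K_*^T(B)^{W_H}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Dolbeault class $\delta\in KK^H(C(H/T),\C)$ has index $1$. It therefore exhibits every $H$-algebra $C$ as a retract in $KK^H$ of $C(H/T)\otimes C$, which is induced from the restriction of $C$ to $T$. Applying this to the cone of a morphism proves (i).

For $C=B$ we obtain a left inverse
\[
 \operatorname{ind}\colon K_*^T(B)\cong K_*^H(C(H/T)\otimes B)\to K_*^H(B)
\]
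of the restriction map. By the fixed point formula \cite{AS2}, the image of $\delta$ in $\cQ\otimes_{R(T)}KK^T(C(H/T),\C)$ is $\sum_w\prod_{\alpha>0}(1-e^{-w\alpha})^{-1}\operatorname{ev}_{wT}$. The class $\operatorname{ev}_{wT}$ sends $m\in K_*^T(B)$ to $wm$. Since there is no torsion, $\operatorname{res}\circ\operatorname{ind}=\pi_H$. Thus $\pi_H$ preserves $K_*^T(B)$, and its image, the module of invariants, is the image of $\operatorname{res}$.
\end{proof}

\section{The units of $KU^D$-theory for compact Lie groups}\label{sec:units}

Let $G$ be a compact Lie group, let $D$ be a coefficient algebra and put $A=D\otimes\bK$. We regard $G$-spaces and naive $G$-spectra as presheaves of spaces and spectra on the orbit category of $G$. Products, homotopy colimits and deloopings are then formed on each fixed point space separately.

We recall the constructions of \cite{DP2} and \cite[Secs.~3 and 4.1]{BP}. Let $\widehat{\mathcal S}$ be $C_0(\R)$ graded by parity. The $G$-spaces
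\[
 KU^D_m=\hom_{\mathrm{gr}}(\widehat{\mathcal S},\C\ell_m\otimes A^{\otimes m})
\]
form a commutative symmetric ring spectrum with $G$-action. For $m\ge1$ and closed $H\le G$ we have
\[
 \pi_n\bigl((\Omega^mKU^D_m)^H\bigr)\cong K_n\bigl((A^{\otimes m})^H\bigr)\cong K_n^H(A^{\otimes m})\ .
\]
The first isomorphism is the spectral picture of $K$-theory \cite{Tr} together with Bott periodicity, and the second is the Green--Julg theorem. Neither needs $G$ to be finite.

Let $\cI$ be the category of finite sets and injections. The spaces $\Omega^mKU^D_m$ form a commutative $\cI$-monoid in $G$-spaces. It is \emph{stable}, meaning that injections between non-empty sets induce equivalences, because on homotopy groups they insert factors $q_0$ and permute. The invertible components of the fixed point spaces form a submonoid $GL_1^\bullet KU^D$. Its homotopy colimit is a grouplike $E_\infty$-monoid in $G$-spaces, that is, a connective naive $G$-spectrum $gl_1(KU^D)$. We write $E_D^*$ for the associated cohomology theory.

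The groups $\Gamma(m)=\Aut(A^{\otimes m})$, on which $G$ acts by conjugation, form a commutative $\cI$-monoid under the tensor product. Let $aut(A)$ be the associated naive $G$-spectrum. With the Bott element $\hat\eta_m$, the $G$-maps
\[
 \Theta_m\colon\Gamma(m)\to\Omega^mKU^D_m\ ,\qquad\Theta_m(\beta)(f)=\hat\eta_m(f)\otimes\beta(q_0^{\otimes m})
\]
form a morphism of commutative $\cI$-monoids \cite[Sec.~5.2]{BP}.

\begin{theorem}\label{thm:units}
The morphism $\Theta$ induces an equivalence $aut(A)\simeq gl_1(KU^D)$ of naive $G$-spectra, with underlying $G$-space $\Aut(A)$. For a finite $G$-CW-complex $X$, the isomorphism classes of $(G,A)$-bundles over $X$ form a group under the tensor product, and this group is naturally isomorphic to $E^1_D(X)$.
\end{theorem}

\begin{proof}
Let $m\ge1$ and let $H\le G$ be closed. Under the isomorphisms of Theorem~\ref{thm:cited}~(ii), the map induced by $\Theta_m^H$ on homotopy groups is precomposition with $q_0^{\otimes m}$. By \eqref{eqn:idempotent} for the coefficient algebra $D^{\otimes m}$, it is bijective in positive degrees, and on $\pi_0$ it is a bijection onto the units. So $\Theta$ is an equivalence onto $GL_1^\bullet KU^D$ at all positive levels. It follows that $\Gamma$ is stable. The homotopy colimit of a stable $\cI$-space is equivalent to its first level \cite[Sec.~2.1]{BP}, and this proves the first claim.

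Write $\Gamma_1=\Gamma(1)$, and let $\alpha\colon G\to\Gamma_1$ be the action. Let $G$ act on $\Gamma_1$ by left translation through $\alpha$. A $(G,A)$-bundle amounts to a $G$-equivariant principal $\Gamma_1$-bundle that admits $(G\times\Gamma_1)$-maps to $\Gamma_1$ over the members of an invariant open cover. Partitions of unity on $X$ and on $X\times[0,1]$ can be chosen invariant. Hence Milnor's argument shows that these bundles are classified by the $G$-space $B\Gamma_1=(\Gamma_1*\Gamma_1*\cdots)/\Gamma_1$, see \cite{tD}. A point $[\sum t_i\beta_i]$ is fixed by $H$ if and only if all $\beta_i\beta_j^{-1}$ with $t_it_j\ne0$ commute with $\alpha(H)$. Therefore $(B\Gamma_1)^H=B\Aut_H(A)$, and $B\Gamma_1$ is the delooping in $G$-spaces of $\Gamma_1$ with its conjugation action.

We now argue as in \cite[Thm.~3.6]{DP2}. The structure maps of $\Gamma$ are group homomorphisms, so $m\mapsto B\Gamma(m)$ is a stable commutative $\cI$-monoid. Its homotopy colimit is an $E_\infty$-monoid with connected fixed point spaces, whose loop space is the homotopy colimit of $\Gamma$. Hence $B\Gamma_1\simeq\Omega^\infty\Sigma\,aut(A)$ and $[X,B\Gamma_1]_G\cong E^1_D(X)$.

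By construction, the sum of $\cA$ and $\cA'$ is the bundle $\cA''$ with $\cA''\otimes A\cong\cA\otimes\cA'$. On isomorphism classes the operation $-\otimes A$ is bijective by stability, and it is idempotent because $A\otimes A\cong A$. So it is the identity, and $\cA''\cong\cA\otimes\cA'$.
\end{proof}

\section{Twists over $G$ and their levels}\label{sec:levels}

\subsection{Levels}

From now on $G$ is simple and simply connected.

\begin{definition}
A \emph{level} is a $W$-equivariant homomorphism $\kappa\colon\Lambda\to GL_1(R_T)$ such that $b_\kappa=(1-\kappa(\theta^\vee))/(1-e^\theta)$ lies in $R_T$. Its \emph{fusion ideal} $I_\kappa$ is the smallest ideal of $R_G$ with $b_\kappa\in I_\kappa R_T$. The level is \emph{non-degenerate} if every prime containing $I_\kappa$ has height at least $r$.
\end{definition}

The levels form a group $\Lev_S(G)$ under pointwise multiplication, and a level is determined by $\kappa(\theta^\vee)$. We write $M_\kappa$ for the $R_T$-module $R_T$ with the semilinear $\Waff$-action
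\[
 \tau_\lambda w\cdot m=\kappa(\lambda)\,w(m)\ .
\]
In particular, on $M_1$ the group $\Waff$ acts through $W$.

The \emph{basic level} is $\kb(\lambda)=e^{(\lambda|\,\cdot\,)}$. It satisfies $\kb(\theta^\vee)=e^\theta$. Let $\mu\in P$, and let $f\in GL_1(R_T)$ be fixed by the stabiliser $W_\mu\le W$ of $\mu$. We define the \emph{elementary level}
\[
 \kappa_{\mu,f}(\lambda)=\prod_{w\in W/W_\mu}w(f)^{\langle w\mu,\lambda\rangle}\ .
\]

\begin{lemma}\label{lem:invariant_units}
The homomorphism $\kappa=\kappa_{\mu,f}$ is a level, and $M_\kappa^{W_J}$ contains a unit of $R_T$ for every $J$.
\end{lemma}

\begin{proof}
Equivariance is clear. For $x\in\ft$ put $u_x=\prod_{w\in W/W_\mu}w(f)^{\lfloor\langle w\mu,x\rangle\rfloor}$. Then $u_{x+\lambda}=\kappa(\lambda)u_x$ and $u_{wx}=w(u_x)$. Hence $u_{\gamma x}=\gamma\cdot u_x$ for all $\gamma\in\Waff$, and the unit $u_x$ is fixed by the stabiliser of $x$. If $s_0x=x$, we get $\kappa(\theta^\vee)=u_x/s_\theta(u_x)$, which is congruent to $1$ modulo $1-e^\theta$.
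\end{proof}

\subsection{The spectral sequence of a twist}

\begin{definition}
A \emph{twist} is a $G$-bundle $\cA\to G$ such that $K_0^G(\cA_1)\cong R_G$ as an $R(G)$-module and $K_1^G(\cA_1)=0$. We put $K^n_G(G;\cA)=K^G_{-n}(C(G,\cA))$.
\end{definition}

Since $G$ is simply connected, $K_*^T(B)\cong R(T)\otimes_{R(G)}K_*^G(B)$ for every $G$-algebra $B$ \cite[Sec.~3]{RS}. So for a twist $\cA$ we have $K_1^T(\cA_1)=0$, and $K_0^T(\cA_1)\cong R_T$ compatibly with the action of $W$.

The groups $K_0^T(\cA_{\exp x})$ form a local system on $\ft$. Let $M$ be its module of flat sections. Evaluation identifies $M$ with each stalk, and in particular with $R_T$. An element $\gamma=\tau_\lambda w$ of $\Waff$ acts on $M$ by $(\gamma m)(\gamma x)=\dot w_*(m(x))$, where $\dot w$ represents $w$ in the normaliser of $T$. The translation $\tau_\lambda$ acts $R_T$-linearly, hence by a unit $\kappa(\lambda)$. The relation $w\tau_\lambda w^{-1}=\tau_{w\lambda}$ shows that $\kappa$ is $W$-equivariant. We call $\kappa$ the \emph{level of $\cA$}.

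For any level $\kappa$ define a cochain complex of $R_G$-modules by
\[
 C^p(\kappa)=\bigoplus_{|J|=p+1}M_\kappa^{W_J}\ ,\qquad 0\le p\le r\ .
\]
Its differential is the alternating sum of the inclusions $M_\kappa^{W_{J'}}\subseteq M_\kappa^{W_J}$ for $J'\subset J$. Equivalently, $C^*(\kappa)=\Hom_{\Waff}(C_*(\ft),M_\kappa)$, where $C_*(\ft)$ is the simplicial chain complex of $\ft$.

\begin{prop}\label{prop:spectral}
The homomorphism $\kappa$ of a twist $\cA$ is a level. There is a spectral sequence of $R_G$-modules converging to $K_G^{p+j}(G;\cA)$, with $E_1^{*,j}=C^*(\kappa)$ for even $j$ and $E_1^{*,j}=0$ for odd $j$.
\end{prop}

\begin{proof}
Let $\cA_J$ be the fibre at $\exp x$ for an interior point $x$ of $\Delta_J$. Under $K_0^T(\cA_J)\cong M$, the action of the Weyl group of $G_J$ becomes that of $W_J$. Lemma~\ref{lem:descent} gives
\begin{equation}\label{eqn:stalks}
 K_0^{G_J}(\cA_J)\cong M^{W_J}\ ,\qquad K_1^{G_J}(\cA_J)=0\ .
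\end{equation}
For $J=\{1,\dots,r\}$ we have $W_J=\langle s_0\rangle$. The same lemma shows that
\[
 \pi_{G_J}(1)=\frac{1-e^\theta\kappa(\theta^\vee)}{1-e^\theta}=1+e^\theta b_\kappa
\]
lies in $R_T$. So $\kappa$ is a level and $M=M_\kappa$.

Filter $C(G,\cA)$ by the ideals of sections that vanish on the equivariant skeleta. Over the interior of $\Delta_J$ the bundle is a trivial bundle of $G_J$-algebras. The resulting spectral sequence therefore has $E_1^{p,j}=\bigoplus_{|J|=p+1}K^{G_J}_{-j}(\cA_J)$, which is as claimed by \eqref{eqn:stalks}. To identify $d_1$, restrict the group to $T$ and the bundle to $\exp\Delta\cong\Delta$, where it is $T$-equivariantly trivial. On first pages this is the inclusion of $C^*(\kappa)$ into the simplicial cochain complex of $\Delta$ with coefficients in $M$. This determines $d_1$.
\end{proof}

\section{The cohomology of $C^*(\kappa)$}\label{sec:algebra}

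\subsection{The affine nil-Hecke algebra $\bH$}

Let $\Waff$ act on $\cQ$ through $W$. In the skew group ring $\cQ\rtimes\Waff$ put
\[
 \partial_i=(1-e^{-\alpha_i})^{-1}(1-e^{-\alpha_i}s_i)\ ,\qquad0\le i\le r\ .
\]
The isomorphism of $W_J$ with the Weyl group of $G_J$ identifies the $\partial_i$, $i\notin J$, with the elements of Theorem~\ref{thm:Lie}~(i) for $G_J$. Any two of the $s_i$ that satisfy a braid relation lie in a common $W_J$. Hence the $\partial_i$ are idempotents satisfying the braid relations of $\Waff$. Multiplying along reduced words gives elements $\partial_w$ for $w\in\Waff$, and
\begin{equation}\label{eqn:Hecke}
 \partial_w\partial_i=\partial_{ws_i}\ \text{ if } ws_i>w\ ,\qquad\partial_w\partial_i=\partial_w\ \text{ otherwise.}
\end{equation}
The element $\partial_w$ is a $\cQ$-linear combination of the $v\le w$ in which $w$ has a non-zero coefficient. So the $\partial_w$ are linearly independent. For $f\in R_T$ we have $\partial_if=s_i(f)\partial_i+(f-s_i(f))/(1-e^{-\alpha_i})$. Therefore
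\[
 \bH=\bigoplus_{w\in\Waff}R_T\,\partial_w
\]
is the ring generated by $R_T$ and the $\partial_i$. Its centre contains $R_G$.

Let $\kappa$ be a level, and write $\partial_i^\kappa$ for the action of $\partial_i$ on $\cQ\otimes_{R_T}M_\kappa=\cQ$. For $i\ge1$ it does not depend on $\kappa$, while
\begin{equation}\label{eqn:difference}
 \partial_0^\kappa-\partial_0^1=e^\theta\,b_\kappa\,s_\theta\ .
\end{equation}
All these operators preserve $R_T$, so $M_\kappa$ is an $\bH$-module.

\begin{lemma}\label{lem:Ext}
The $\bH$-module $M_1$ has a projective resolution of length $r$, and $H^*(C^*(\kappa))\cong\Ext^*_\bH(M_1,M_\kappa)$ for every level $\kappa$.
\end{lemma}

\begin{proof}
Let $\pi_J=\partial_w$ for the longest element $w$ of $W_J$. By Theorem~\ref{thm:Lie}~(i) it is an idempotent with $\pi_JM_\kappa=M_\kappa^{W_J}$. Consider the projective modules $P_p=\bigoplus_{|J|=p+1}\bH\pi_J$. Let $P_p\to P_{p-1}$ be the alternating sum of the maps $\bH\pi_J\to\bH\pi_{J'}$, $J'\subset J$, given by right multiplication by $\pi_{J'}$.

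By \eqref{eqn:Hecke} we have $\partial_w\pi_J=\partial_{w'}$, where $w'$ is the longest element of the coset $wW_J$. So $\bH\pi_J$ is a free $R_T$-module on the set $\Waff/W_J$, and the map to $\bH\pi_{J'}$ is induced by the projection $\Waff/W_J\to\Waff/W_{J'}$. In other words, $P_*\cong R_T\otimes_\Z C_*(\ft)$ as a complex of $R_T$-modules. The $\bH$-linear map $P_0\to M_1$, $h\mapsto h\cdot1$, sends each basis element to $1$, so it is the usual augmentation. Since $\ft$ is contractible, $P_*$ resolves $M_1$. Finally, $\Hom_\bH(\bH\pi_J,M_\kappa)=\pi_JM_\kappa$, and hence $\Hom_\bH(P_*,M_\kappa)=C^*(\kappa)$.
\end{proof}

\subsection{Comparison with a Koszul complex}

Choose a basis of $R_T$ over $R_G$ and let $d=|W|$ be its size. The ring $\cQ\rtimes W$ acts faithfully on $\cQ$. By Theorem~\ref{thm:Lie}~(ii), the subring $\bH_0\subset\bH$ generated by $R_T$ and $\partial_1,\dots,\partial_r$ is therefore $\End_{R_G}(R_T)=\Mat_d(R_G)$. Let $Z$ be the centraliser of $\bH_0$ in $\bH$.

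\begin{lemma}\label{lem:Morita}
The ring $Z$ is a finitely generated commutative $R_G$-algebra, and $\bH=\Mat_d(Z)$. Under the resulting Morita equivalence, $M_\kappa$ corresponds to $R_G$, on which $Z$ acts through an $R_G$-algebra homomorphism $\chi_\kappa\colon Z\to R_G$. The ideal $\fa=\ker\chi_1$ satisfies $\chi_\kappa(\fa)=I_\kappa$.
\end{lemma}

\begin{proof}
A ring with a complete system of matrix units is the matrix ring over their centraliser. This gives $\bH=\Mat_d(Z)$. An element of $\cQ\rtimes\Waff$ that commutes with $R_T$ lies in the group algebra $\cQ[\Lambda]$, so $Z$ is commutative. As $\bH_0$ and $\partial_0$ generate $\bH$, the matrix entries $z_{ab}$ of $\partial_0$ generate $Z$ over $R_G$.

As an $\bH_0$-module, $M_\kappa$ is the standard module $R_G^d$. Thus $Z$ acts on it through a homomorphism $\chi_\kappa$ to $\End_{\bH_0}(M_\kappa)=R_G$, and $\partial_0^\kappa$ has the matrix $(\chi_\kappa(z_{ab}))$. The elements $z_{ab}-\chi_1(z_{ab})$ generate $\fa$. Hence $\chi_\kappa(\fa)$ is generated by the entries of $\partial_0^\kappa-\partial_0^1$. It is therefore the smallest ideal $I$ such that this operator takes values in $IR_T$. By \eqref{eqn:difference} the image of the operator is $b_\kappa R_T$, so $I=I_\kappa$.
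\end{proof}

\begin{lemma}\label{lem:top}
The $R_G$-module $H^r(C^*(\kappa))$ is cyclic for every level $\kappa$, and $H^r(C^*(1))\cong R_G$.
\end{lemma}

\begin{proof}
We have $H^r(C^*(\kappa))=M_\kappa/\sum_{i=0}^rM_\kappa^{s_i}$. For $f\in R_T$ and $i\ge1$, the element
\[
 e^\rho(f-\partial_if)=e^\rho\,\frac{s_i(f)-f}{e^{\alpha_i}-1}
\]
is fixed by $s_i$, because $s_i\rho=\rho-\alpha_i$. Iterating along a reduced word shows that $e^\rho f$ and $e^\rho\pi_G(f)$ have the same class. As $\pi_G(f)\in R_G$, the class of $e^\rho$ generates.

The $R_G$-linear map $m\mapsto\pi_G(e^{-\rho}m)$ is antisymmetrisation followed by division by the Weyl denominator. It sends $e^\rho$ to $1$ and kills every element fixed by a reflection in $W$. So it induces a surjection from the cyclic module $H^r(C^*(1))$ onto $R_G$, which must be an isomorphism.
\end{proof}

\begin{theorem}\label{thm:Koszul}
Let $\kappa$ be a level.
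\begin{enumerate}[(i)]
\item The ideal $I_\kappa$ annihilates $H^*(C^*(\kappa))$.
\item For every prime $\fp\supseteq I_\kappa$ of $R_G$ there are generators $y_1,\dots,y_r$ of $(I_\kappa)_\fp$ such that $H^*(C^*(\kappa))_\fp$ is the Koszul cohomology $H^*(y_1,\dots,y_r;(R_G)_\fp)$.
\item $H^r(C^*(\kappa))\cong R_G/I_\kappa$.
\item $H^p(C^*(1))$ is a free $R_G$-module of rank $\binom rp$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $L_\kappa$ be $R_G$, viewed as a $Z$-module through $\chi_\kappa$. Lemmas~\ref{lem:Ext} and \ref{lem:Morita} show that $Z/\fa$ has finite projective dimension over the Noetherian ring $Z$, and that
\[
 H^*(C^*(\kappa))\cong\Ext_Z^*(Z/\fa,L_\kappa)\ .
\]
On this module $Z$ acts through $\chi_\kappa$, and $\fa$ acts by zero. This proves (i).

For (ii) put $\fq=\chi_1^{-1}(\fp)$. Since $Z=R_G\oplus\fa$ and $\chi_\kappa(\fa)\subseteq\fp$, we also have $\fq=\chi_\kappa^{-1}(\fp)$. The ring $Z_\fq/\fa_\fq=(R_G)_\fp$ is regular, so its residue field has finite projective dimension over it. The residue field then has finite projective dimension over $Z_\fq$ too. By the Auslander--Buchsbaum--Serre theorem \cite[Thm.~2.2.7]{BH}, $Z_\fq$ is regular. As $Z_\fq/\fa_\fq$ is also regular, $\fa_\fq$ is generated by a regular sequence $z_1,\dots,z_c$. Its Koszul complex resolves $Z_\fq/\fa_\fq$, and therefore
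\[
 H^*(C^*(\kappa))_\fp\cong H^*\bigl(\chi_\kappa(z_1),\dots,\chi_\kappa(z_c);(R_G)_\fp\bigr)\ .
\]
The elements $y_i=\chi_\kappa(z_i)$ generate $(I_\kappa)_\fp$ by Lemma~\ref{lem:Morita}.

The same resolution applies to the trivial level, where it shows that $H^p(C^*(1))_\fp$ is free of rank $\binom cp$. This module vanishes for $p>r$, and by Lemma~\ref{lem:top} it does not vanish for $p=r$. Hence $c=r$, which proves (ii).

By (i) and (ii), the cyclic module $H^r(C^*(\kappa))$ is locally isomorphic to $R_G/I_\kappa$. So its annihilator is $I_\kappa$, and (iii) follows.

Since $I_1=0$, we have shown that $H^p(C^*(1))$ is projective of rank $\binom rp$. For $S=\{1\}$ it is free by the Quillen--Suslin theorem. The general case of (iv) follows by localisation.
\end{proof}

Part (iv) is consistent with the computation of the untwisted groups $K_G^*(G)$ in \cite{BZ}.

\section{The higher twisted $K$-theory of $G$ and the group of twists}\label{sec:main}

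\subsection{The Freed--Hopkins--Teleman theorem for higher twists}

A twist $\cA$ is equivariantly trivial over a small invariant open ball $U$ around $1\in G$. The adjoint representation is spin, so the Thom isomorphism identifies $K^G_{\dim G}(C_0(U,\cA))$ with $K_0^G(\cA_1)\cong R_G$. Extending sections by zero gives the push-forward $\iota_!\colon R_G\to K_G^{\dim G}(G;\cA)$.

\begin{theorem}\label{thm:FHT}
For a twist $\cA$ of level $\kappa$ the following are equivalent.
\begin{enumerate}[(a)]
\item The level $\kappa$ is non-degenerate.
\item $K_G^{\dim G}(G;\cA)\cong R_G/I_\kappa$ as $R_G$-modules, and $K_G^{\dim G+1}(G;\cA)=0$.
\end{enumerate}
If they hold, then $\iota_!$ is surjective with kernel $I_\kappa$, and $I_\kappa$ is locally generated by a regular sequence of length $r$. The theorem remains valid after any further localisation of $R_G$.
\end{theorem}

\begin{proof}
Assume (a), and let $\fp\supseteq I_\kappa$ be prime. The elements $y_1,\dots,y_r$ of Theorem~\ref{thm:Koszul} generate a proper ideal of height at least $r$ in a regular local ring. So they form a regular sequence, and their Koszul cohomology vanishes below degree $r$. By Theorem~\ref{thm:Koszul}, the cohomology of $C^*(\kappa)$ is $R_G/I_\kappa$, concentrated in degree $r$. The spectral sequence of Proposition~\ref{prop:spectral} collapses, and (b) follows.

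This also shows that the $K$-theory of the open top cell surjects onto $K_G^{\dim G}(G;\cA)$. The top cell can be shrunk, without changing its $K$-theory, to the product of $G/T$ with a small ball in the interior of $\Delta$. We can choose this product inside $U$. Hence $\iota_!$ is surjective, and its kernel is the annihilator $I_\kappa$ of its image.

Suppose now that (a) fails. Then some prime $\fp$ that is minimal over $I_\kappa$ has height less than $r$. The modules $H^p(C^*(\kappa))_\fp$ have finite length. They are the Koszul cohomology of $r$ elements in a local ring of dimension less than $r$, so by Serre's theorem \cite[Thm.~4.7.6]{BH} the alternating sum of their lengths is zero. This sum is the same on all later pages of the spectral sequence. Therefore $K_G^{\dim G}(G;\cA)_\fp$ and $K_G^{\dim G+1}(G;\cA)_\fp$ have equal length. Since $(R_G/I_\kappa)_\fp\neq0$, condition (b) fails.

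Every step of the argument is compatible with localisation.
\end{proof}

\begin{remark}
The ideal $I_\kappa R_T$ is $W$-stable and contains $1-\kappa(\theta^\vee)$. Hence
\begin{equation}\label{eqn:Bethe}
 \kappa(\lambda)\equiv1\mod I_\kappa R_T\qquad\text{for all }\lambda\in\Lambda\ .
\end{equation}
Let $t$ be a regular point of the complexified torus at which no element of $S$ vanishes. The fibre of $R_T$ over the corresponding point of $R_G$ is the algebra of functions on the orbit $Wt$. So $I_\kappa$ vanishes at $t$ if and only if $b_\kappa$ vanishes on $Wt$, that is, if and only if $\kappa(\lambda)(t)=1$ for all $\lambda$. For $\kappa=\kb^\ell$ these are the points in the Verlinde formula, and formal deformations of these equations appear in \cite{Tel1,TW}. If $\kappa$ is non-degenerate, then $\Q\otimes R_G/I_\kappa$ is a finite-dimensional local complete intersection, and thus a Frobenius algebra.
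\end{remark}

\subsection{The classification of twists}

Let $D=D_S$ and $A=D\otimes\bK$. Consider the $G$-bundles $\cA\to G$ with $\cA_1\cong A$ as $G$-algebras. We call two of them \emph{stably isomorphic} if they become isomorphic after tensoring with $A$. The stable isomorphism classes form a commutative monoid $\Tw_S(G)$ under the tensor product. External products in $K$-theory commute with parallel transport, so the level is a homomorphism $\Tw_S(G)\to\Lev_S(G)$. By Theorem~\ref{thm:units}, the $(G,A)$-bundles form a subgroup $E_D^1(G)\subseteq\Tw_S(G)$.

We first compute this subgroup. Let $\underline R$ and $\underline R^\times$ be the coefficient systems $G/H\mapsto R_H$ and $G/H\mapsto GL_1(R_H)$. The Bredon cochain complex of $G$ with coefficients in $\underline R$ is $C^*(1)$.

\begin{lemma}\label{lem:collapse}
The edge homomorphism $E^1_D(G)\to H^1_G(G;\underline R^\times)$ is surjective. Its kernel $N$ has a finite filtration with quotients $H^p(C^*(1))$ for odd $p\ge3$.
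\end{lemma}

\begin{proof}
The homotopy groups of $gl_1(KU^D)$ are $\underline R^\times$ in degree $0$ and $\underline R$ in positive even degrees, and they vanish otherwise. It suffices to show that the equivariant Atiyah--Hirzebruch spectral sequence for $E_D^*(G)$ collapses at its second page.

We compare it with the one for $G/T\times T$, using the cellular $G$-map $\phi(gT,t)=gtg^{-1}$. The latter is the ordinary Atiyah--Hirzebruch spectral sequence of the space $T$ with coefficients in the spectrum $gl_1(KU^D)^T$. It collapses at the second page, because a torus is stably a wedge of spheres.

On cochains with coefficients in $\underline R$, the map $\phi^*$ is the inclusion of the $W$-invariants
\[
 C^*(1)=\Hom_{\Waff}(C_*(\ft),M_1)\subseteq\Hom_\Lambda(C_*(\ft),M_1)\ .
\]
The kernel of the induced map on cohomology is therefore killed by $|W|$. By Theorem~\ref{thm:Koszul}~(iv) it is zero. Every differential ends in a row with coefficients $\underline R$ or $0$. If all earlier differentials vanish, then $\phi^*$ is injective on its target, and so it vanishes too.
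\end{proof}

Next we relate the edge homomorphism to the level. Let $\cA$ be a $(G,A)$-bundle of level $\kappa$. For each vertex $v_j$ choose a $G_{\{j\}}$-equivariant isomorphism $A\to\cA_{\exp v_j}$. The image of $[q_0]$ is a unit $u_j\in M_\kappa^{W_{\{j\}}}$. Transport along the edge $\Delta_{\{i,j\}}$ compares two of these isomorphisms, and it gives an element of
\[
 \pi_0\Aut_{G_{\{i,j\}}}(A)\cong GL_1(R_{G_{\{i,j\}}})\ .
\]
Evaluating on $[q_0]$ shows that this element is $c_{ij}=u_j/u_i$. The cocycle $(c_{ij})$ describes the bundle over the $1$-skeleton, so it represents the image of $\cA$ under the edge homomorphism. The element $u_0$ is fixed by $W$ and $u_1$ is fixed by $s_0$. Therefore
\begin{equation}\label{eqn:cocycle}
 \kappa(\theta^\vee)=c_{01}/s_\theta(c_{01})\ .
\end{equation}

\begin{lemma}\label{lem:trivial_level}
Let $\cA$ be a $G$-bundle over $G$ with $\cA_1\cong A$ and trivial level. Then $\cA\otimes A$ is a $(G,A)$-bundle.
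\end{lemma}

\begin{proof}
Let $x$ be an interior point of $\Delta_J$, and put $B=\cA_{\exp x}$ and $H=G_J$. Transport along a path in $\Delta$ gives a $T$-equivariant isomorphism $\sigma\colon A\to B$. As the level is trivial, $\sigma_*[q_0]$ is fixed by $W_J$. By \eqref{eqn:stalks} it is the restriction of some $u\in KK^H(\C,B)$.

The class $u\otimes\id_A\in KK^H(A,B\otimes A)$ restricts to $(\sigma\otimes\id)\circ(q_0\otimes\id)$, which is invertible in $KK^T$. By Lemma~\ref{lem:descent}~(i) it is invertible. Both $A$ and $B\otimes A$ are stable Kirchberg algebras with isometrically shift-absorbing $H$-actions. So they are $H$-equivariantly isomorphic by Theorem~\ref{thm:cited}~(i). Every conjugacy class meets $\exp\Delta$, and the claim follows.
\end{proof}

\begin{theorem}\label{thm:classification}
The monoid $\Tw_S(G)$ is a group, and the level gives an exact sequence
\[
 0\to N\to\Tw_S(G)\to\Lev_S(G)\to0\ .
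\]
Here $N$ has a finite filtration whose quotients are free $R_G$-modules of rank $\binom rp$, for odd $p$ with $3\le p\le r$. Every element of $\Tw_S(G)$ is the tensor product of a classical twist and a $(G,A)$-bundle.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:trivial_level}, every class of trivial level lies in $E^1_D(G)$. If a $(G,A)$-bundle has trivial level, then $u_j\in GL_1(R_{G_{\{j\}}})$ for all $j$, so $(c_{ij})$ is a coboundary. Conversely, if $(c_{ij})$ is a coboundary, then $c_{01}$ is fixed by $s_\theta$, and the level is trivial by \eqref{eqn:cocycle}. Thus the classes of trivial level form the group $N$ of Lemma~\ref{lem:collapse}. Its filtration quotients are given by Theorem~\ref{thm:Koszul}~(iv).

Let $\kappa$ be a product of elementary levels and their inverses. By Lemma~\ref{lem:invariant_units} there are units $u_j\in M_\kappa^{W_{\{j\}}}$. The quotients $u_j/u_i$ lie in $GL_1(R_{G_{\{i,j\}}})$ and form a Bredon cocycle. By Lemma~\ref{lem:collapse} its class comes from a $(G,A)$-bundle. By \eqref{eqn:cocycle} the level of this bundle agrees with $\kappa$ at $\theta^\vee$, so it equals $\kappa$.

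Each of the two generators of $H^3_G(G,\Z)$ is represented by a $G$-bundle $\mathcal K$ of compact operators \cite[Sec.~6]{AS}. The restriction of its class to $T$ has the component $\pm(\cdot|\cdot)$ in $H^1(T,\Z)\otimes H^2(BT,\Z)$, see \cite[Sec.~3]{Mei}. This says that its monodromy is multiplication by the characters $\kb(\lambda)^{\pm1}$. Since $G$ is simply connected, it acts on $\mathcal K_1$ through a linear representation, so $\mathcal K_1\otimes A\cong A$. Hence the bundles $\mathcal K\otimes A$ realise $\kb$ and $\kb^{-1}$.

By Proposition~\ref{prop:generators}, every level is now realised by the product of a classical twist and a $(G,A)$-bundle. Given a class in $\Tw_S(G)$, multiply it by a class of the inverse level. The product lies in the group $N$, so the given class is invertible. The last statement follows because $N\subseteq E^1_D(G)$.
\end{proof}

\subsection{Polynomial levels and exponential functors}

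Let $V$ be a non-trivial representation of $G$ and let $F\in\Z[x]$ be non-zero. In the following $\mu$ runs over the non-zero weights of $V$, with multiplicity. Assume that $\prod_\mu F(e^\mu)\in S$. Then
\[
 \kappa_{V,F}(\lambda)=\prod_\mu F(e^\mu)^{\langle\mu,\lambda\rangle}
\]
is a product of elementary levels.

\begin{prop}\label{prop:polynomial}
Let $\ell\ge0$ and $\kappa=\kb^\ell\,\kappa_{V,F}$. If a prime $\fp\supseteq I_\kappa$ has height less than $r$, then $\ell=0$ and $F$ is a non-zero constant modulo $\fp$. In particular, $\kappa$ is non-degenerate for all $\ell>0$.
\end{prop}

\begin{proof}
Choose a prime of $R_T$ above $\fp$. It has the same height, so it comes from a prime of $R(T)$ whose quotient ring has dimension at least $2$. Its residue field $K$ is therefore transcendental over the prime field $k\subset K$. The characters generate $K$, so there is a discrete valuation $v$ on $K$ that is trivial on $k$ and non-zero on some character. Define $\xi\in\Lambda\setminus\{0\}$ by $\langle\nu,\xi\rangle=v(e^\nu)$ for $\nu\in P$.

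The image of $F$ in $k[x]$ is non-zero, since $F(e^\mu)$ is invertible. Let $a$ and $b$ be its lowest and highest exponents. Then $v(F(e^\mu))$ equals $a\langle\mu,\xi\rangle$ if $\langle\mu,\xi\rangle>0$, and $b\langle\mu,\xi\rangle$ if $\langle\mu,\xi\rangle<0$. By \eqref{eqn:Bethe} we have $\kappa(\xi)=1$ in $K$, so
\[
 0=v(\kappa(\xi))=\ell\,(\xi|\xi)+a\sum_{\langle\mu,\xi\rangle>0}\langle\mu,\xi\rangle^2+b\sum_{\langle\mu,\xi\rangle<0}\langle\mu,\xi\rangle^2\ .
\]
The weights of $V$ span $\ft^*$ and add up to zero, so the last sum is positive. Hence $\ell=b=0$.
\end{proof}

\begin{remark}
Let $S=\{1\}$. The only units of $R(T)$ congruent to $1$ modulo $1-e^\theta$ are the powers of $e^\theta$, so every level is some $\kb^\ell$. Since $I_{\kappa^{-1}}=I_\kappa$, it is non-degenerate for $\ell\ne0$. Thus a higher twist of unlocalised $K$-theory with non-trivial level has the same $K$-theory as the classical twist of that level. New rings appear only after localisation.
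\end{remark}

Now let $G=SU(n)$ and $V=\C^n$, with weights $t_1,\dots,t_n$ written multiplicatively. Let $F$ be non-constant, and let $S$ be generated by $F(t_1)\cdots F(t_n)$. Write $\kappa_F=\kappa_{V,F}$, and define $c_j\in R(G)$ by
\[
 F(x)\equiv c_0+c_1x+\dots+c_{n-1}x^{n-1}\mod\prod_{i=1}^n(x-t_i)\ .
\]
To an exponential functor with character $F$, Evans and Pennig associate a graded $G$-$C^*$-algebra $C^*\mathcal E$ over $G$. In \cite[Sec.~3]{EP3} they identify, over $\Z$, the first page of the spectral sequence for its $K$-theory with the complex that we call $C^*(\kappa_F)$. The equivalence of (a) and (b) in Theorem~\ref{thm:FHT} used nothing else, so it applies to $C^*\mathcal E$ as well.

\begin{corollary}\label{cor:EP}
Let $K^*$ denote $K_{-*}^G(C^*\mathcal E)$, or $K_G^*(G;\cA)$ for any twist $\cA$ of level $\kappa_F$. Then
\[
 K^{\dim G}\cong R_G/(c_1,\dots,c_{n-1})\qquad\text{and}\qquad K^{\dim G+1}=0
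\]
holds if and only if $n=2$ or there is no prime number modulo which $F$ is a non-zero constant. It always holds after inverting these finitely many primes.
\end{corollary}

\begin{proof}
We have $\kappa_F(\theta^\vee)=F(t_1)/F(t_n)$. Up to a unit, $b_{\kappa_F}$ is therefore
\[
 \frac{F(t_1)-F(t_n)}{t_1-t_n}=\sum_{j=1}^{n-1}c_j\sum_{a+b=j-1}t_1^at_n^b\ .
\]
The monomials $t_1^at_n^b$ with $0\le a\le n-1$ and $0\le b\le n-2$ belong to a basis of $R(T)$ over $R(G)$, namely Artin's basis for a suitable order of the variables. Hence $I_{\kappa_F}=(c_1,\dots,c_{n-1})$.

By Proposition~\ref{prop:polynomial}, a prime ideal of height less than $n-1$ that contains $I_{\kappa_F}$ must contain a prime number $p$ modulo which $F$ is a non-zero constant. For $n=2$ this is impossible. Conversely, if such a $p$ exists, then $pR_G$ is a prime ideal of height one containing $c_1,\dots,c_{n-1}$. So $\kappa_F$ is degenerate for $n\ge3$. Now apply Theorem~\ref{thm:FHT}.
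\end{proof}

\begin{remark}
By Cramer's rule, the generators of the fusion ideal in \cite{EP3} are the coefficients of $x^{n-1}$ in the remainders of $x^iF(x)$ for $0\le i\le n-2$. They are obtained from $c_{n-1},\dots,c_1$ by a unitriangular matrix. So the statement in Corollary~\ref{cor:EP} is the one conjectured there. It is true for the full exterior algebra functor and its tensor powers, and more generally whenever $F$ has leading coefficient $\pm1$.

It is false for $n\ge3$ and the functor $V\mapsto\bigoplus_m(\C^2)^{\otimes m}\otimes\bigwedge^mV$ of \cite[Ex.~2.2]{EP3}. Here $F=1\pm2x$, with the sign depending on the grading convention, and $I_{\kappa_F}=(2)$. For $n=3$ the spectral sequence has no room for higher differentials, and locally we may take $(y_1,y_2)=(2,0)$. So the group $K^{\dim G+1}$, which the conjecture predicts to vanish, is locally free of rank one over $R_G/2R_G$.
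\end{remark}

\appendix
\section{Generators of the group of levels}

\begin{prop}\label{prop:generators}
The group $\Lev_S(G)$ is generated by the basic level and the elementary levels.
\end{prop}

\begin{proof}
Let $\kappa$ be a level. Suppose first that $G$ is $SU(r+1)$ or $Sp(r)$, and number the simple roots so that $\omega_1$ is the highest weight of the defining representation. The group $H=G_{\{1\}}$ is $SU(r+1)$ or $Sp(1)\times Sp(r-1)$, so it is simply connected. By Theorem~\ref{thm:Lie}~(ii), the subring of $\bH$ generated by $R_T$ and $\partial_0,\partial_2,\dots,\partial_r$ is isomorphic to $\End_{R_H}(R_T)$.

Morita theory shows that multiplication $R_T\otimes_{R_H}M_\kappa^{W_{\{1\}}}\to M_\kappa$ is an isomorphism. The direct summand $M_\kappa^{W_{\{1\}}}$ of $M_\kappa$ is thus projective of rank one over $R_H$. It is free because $R_H$ is factorial. A generator $f$ is a unit of $R_T$. It is fixed by $s_2,\dots,s_r$, which generate $W_{\omega_1}$, and its invariance under $s_0$ says that $\kappa(\theta^\vee)=f/s_\theta(f)$. The only weights in $W\omega_1$ that pair non-trivially with $\theta^\vee$ are $\omega_1$ and $s_\theta\omega_1$, with values $1$ and $-1$. So $\kappa_{\omega_1,f}(\theta^\vee)=f/s_\theta(f)$, and $\kappa=\kappa_{\omega_1,f}$.

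In the remaining types $B_r$ ($r\ge3$), $D_r$ ($r\ge4$), $E_6$, $E_7$, $E_8$, $F_4$ and $G_2$, the highest root and the highest short root are fundamental weights. So every root $\alpha$ is conjugate to a fundamental weight. This has two consequences. First, $\alpha$ is primitive in $P$, and $1-e^\alpha$ is a prime element of the factorial ring $R(T)$. Second, the stabiliser of $\alpha$ in $W$ fixes only the line $\R\alpha$. The stabiliser of the ideal $(1-e^\alpha)$ contains this group and also $s_\alpha$, so it fixes no non-zero weight.

For a prime $\fp$ of height one in $R(T)$, with valuation $v_\fp$, put $\mu_\fp=v_\fp\circ\kappa\in P$. Then $\mu_{w\fp}=w\mu_\fp$. Only finitely many $\mu_\fp$ are non-zero, and for these $\fp$ meets $S$. By the previous paragraph, $\mu_\fp=0$ if $\fp=(1-e^\alpha)$ for a root $\alpha$.

Suppose that $\mu=\mu_\fp\neq0$. After conjugating $\fp$ we may assume that $\mu$ is dominant, so that $W_\mu$ is generated by simple reflections $s_i$, $i\in I$. The stabiliser of $\fp$ is contained in $W_\mu$. Let $f_0$ be a generator of the product of the distinct primes in the orbit $W_\mu\fp$. For $i\in I$ we have $s_i(f_0)=\varepsilon_ie^{\nu_i}f_0$ with $\varepsilon_i=\pm1$ and $s_i\nu_i=-\nu_i$. As $\alpha_i$ is primitive, $\nu_i=n_i\alpha_i$ with $n_i\in\Z$. The element $f=e^{\sum_{i\in I}n_i\omega_i}f_0$ then satisfies $s_i(f)=\varepsilon_if$.

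If some $\varepsilon_i$ were $-1$, then $1-e^{\alpha_i}$ would divide $f-s_i(f)=2f$, and hence $f$. The prime $\fp$ would be conjugate to $(1-e^{\alpha_i})$, which contradicts $\mu\ne0$. So $f$ is a $W_\mu$-invariant unit of $R_T$. The divisor of $\kappa_{\mu,f}(\lambda)$ is $\sum_{\fp'\in W\fp}\langle\mu_{\fp'},\lambda\rangle\fp'$. Dividing $\kappa$ by $\kappa_{\mu,f}$ therefore makes $\mu_{\fp'}$ zero on the orbit $W\fp$ and leaves the other weights unchanged.

After finitely many such steps, $\kappa$ takes values in $GL_1(R(T))=\{\pm e^\nu\}$. Choose $\lambda\in\Lambda$ with $\langle\theta,\lambda\rangle=1$ and write $\kappa(\lambda)=\pm e^\nu$. Since $\theta^\vee=\lambda-s_\theta\lambda$, we obtain $\kappa(\theta^\vee)=e^{\nu-s_\theta\nu}=e^{\ell\theta}$ with $\ell=\langle\nu,\theta^\vee\rangle$. Thus $\kappa=\kb^\ell$.
\end{proof}

\end{document}
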